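\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the strong slicing theorem]{A short proof of the strong slicing theorem\\ for generalized projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Pi_\lambda)$ be an $N$-parameter family of generalized projections from a compact metric space to $\R^m$, transversal and strongly regular of degree $0$, and let $0<\cH^s(A)<\infty$ with $m<s<N+m$. A theorem of Bushling provides a single set of parameters, of dimension at most $N+m-s$, outside which every Borel subset of $A$ of positive measure has positively many slices of dimension at least $s-m$. We give a short proof, whose analytic ingredients are Taylor's theorem, integration by parts and Plancherel's theorem. In degree $\beta>0$ the same proof gives both bounds with errors $O(\beta)$ rather than $O(\beta^{1/3})$. We also show that the lower bound $(1-\beta)(s-m)$ printed in Bushling's statement is false in general.
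\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
We give a short proof of the slicing theorem of Bushling \cite{B}, which extends work of Orponen \cite{O} on the generalized projections of Peres and Schlag \cite{PS}. The model case is the following sharpening of Marstrand's slicing theorem. Here $\pi_V$ is the orthogonal projection of $\R^n$ onto an $m$-dimensional subspace $V\in\Gr(n,m)$, and $\dim$ is Hausdorff dimension.

\begin{thm}[{\cite[Theorem 1.1]{B}}]\label{thm:ortho}
Suppose that $m<s<n$ and that $A\subseteq\R^n$ is Borel with $0<\cH^s(A)<\infty$. Then all $V\in\Gr(n,m)$ outside a set of dimension at most $m(n-m)+m-s$ have the following property. If $B\subseteq A$ is Borel and $\cH^s(B)>0$, then $\dim(B\cap\pi_V^{-1}(x))=s-m$ for all $x$ in a subset of $V$ of positive $\cH^m$-measure.
\end{thm}

The general result uses the terminology of Definition \ref{defn}.

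\begin{thm}\label{thm:main}
Suppose that the generalized projections $\Pi_\lambda\colon\Omega\to\R^m$, $\lambda\in U\subseteq\R^N$, are transversal and strongly regular of degree $\beta\in[0,1)$. Let $m<s<N+m$, put $s_\beta:=s/(1+2\beta)$, and let $A\subseteq\Omega$ be Borel with $0<\cH^s(A)<\infty$. Then there is a set $E\subseteq U$ satisfying
\begin{equation}\label{eq:E}
\dim E\le N+m-s_\beta\le N+m-s+2s\beta
\end{equation}
with the following property. If $\lambda\in U\setminus E$ and $B\subseteq A$ is Borel with $\cH^s(B)>0$, then
\begin{equation}\label{eq:slice}
\dim\big(B\cap\Pi_\lambda^{-1}(x)\big)\ge\frac{s_\beta-m}{1+\beta}\ge s-m-3s\beta
\end{equation}
for all $x$ in a subset of $\R^m$ of positive Lebesgue measure.
\end{thm}

For $\beta=0$ this is exactly \cite[Theorem 1.2]{B}. For $\beta>0$ that theorem needs a correction. It is printed with the bound $N+m-s+a\beta^{1/3}$ in \eqref{eq:E}, where $a=a(N,m)$, and with the bound $(1-\beta)(s-m)$ in \eqref{eq:slice}. \emph{We do not prove this printed statement, because it is false.} The argument in \cite[\S4.2]{B} in fact ends with the lower bound $s-m-a\beta^{1/3}$, in agreement with the abstract of \cite{B} and with the form of Orponen's theorem. Theorem \ref{thm:main} implies that corrected statement with $a=3(N+m)$, and it improves both errors from $\beta^{1/3}$ to $\beta$. The counterexamples are as follows.

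\begin{prop}\label{prop:ex}
In each case below there is a family as in Theorem \ref{thm:main}, with $0<\cH^s(\Omega)<\infty$, that has the stated property.
\begin{enumerate}
\item[(a)] Let $N\ge m$, $m<s<m+1$ and $0<\beta<s-m$. Every fiber of every $\Pi_\lambda$ has dimension at most $s-m-\beta$.
\item[(b)] Let $m=1$ and $1<s<N+1$, let $p$ be the largest integer less than $s-1$, and let $\beta>0$ be sufficiently small. For an $(N-p)$-dimensional set of $\lambda$, almost every fiber of $\Pi_\lambda$ has dimension at most $s-1-s\beta/(s-p)$.
\end{enumerate}
\end{prop}

In (a) we have $s-m-\beta<(1-\beta)(s-m)$. So every parameter is exceptional for the printed bound, although $N+m-s+a\beta^{1/3}<N$ for small $\beta$. In the same way, (b) contradicts the printed statement whenever $(s-1)(s-p)<s$, which happens for arbitrarily large $s$. Since $s-p\le2$, it also shows that the error $3s\beta$ in \eqref{eq:slice} cannot in general be reduced below $s\beta/2$. We leave open whether the printed bound survives for some of the remaining triples $(N,m,s)$.

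\subsection{Overview and outline}
J\"arvenp\"a\"a, J\"arvenp\"a\"a and Niemel\"a \cite{JJN} proved a slicing theorem for almost every member of a transversal family. Orponen \cite{O} bounded the dimension of the exceptional parameters when $m=N=1$. Bushling \cite{B} carried that proof to higher dimensions and, following Falconer and Mattila \cite{FM}, made the exceptional set independent of $B$. Both \cite{O} and \cite{B} bound the energies of slices by a Fourier integral with a singular weight, which they decompose into cones. Recently Greenleaf, Palsson, Pham and Psaromiligkos \cite{GPPP} used Fourier integral operators to prove slicing theorems for smooth maps on Euclidean domains, with different hypotheses and different bounds.

We cut a Frostman measure into cells of diameter about $r$ and project each cell separately. When $\beta=0$, the squared $L^2$ norms of these projections add up to at most about $r^{s-m}$ for every nonexceptional parameter. This says that the conditional measures on the fibers have finite energy, which settles all subsets $B$ at once.

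The idea of deducing slicing theorems from $L^2$ bounds for projections of small pieces is Mattila's \cite{M20,M23}, and these papers are the closest to ours in method. The second also uses an argument that Mattila credits to Harris. They treat orthogonal projections and obtain the local bound by rescaling an assumed global bound. We prove the local bound directly, from the fact that the part of frequency $R$ is essentially constant in $\lambda$ at scale $1/(Rr)$. The comparison of an integral bound with bounds on high derivatives comes from \cite[Lemma 3.1]{PS}. Our Lemma \ref{lem:phase} is a version of \cite[Lemma 7.10]{PS}, proved by the standard method of nonstationary phase \cite[\S7.7]{H} in the parameter and the frequency jointly. The embedding $\Psi$ that defines the cells is Orponen's, and the use of upper densities in \S\ref{ss:full} adapts \cite{FM}.

Only textbook facts are used without proof; in particular, we do not use the Peres--Schlag projection theorem. We recall these facts in \S\ref{s:back}. The proof occupies \S\ref{s:lemmas} and \S\ref{s:proof}. In \S\ref{s:app} we deduce Theorem \ref{thm:ortho} and prove Proposition \ref{prop:ex}.

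\section{Background}\label{s:back}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. The constant $C$ may depend on fixed data, such as the family, a compact set of parameters, cutoffs, measures, exponents and orders of derivatives. It never depends on points or scales. Balls $B(\omega,r)$ are open.

\subsection{Preliminaries on measures}
A finite Borel measure $\mu$ on a metric space is \emph{$s$-Frostman} if $\mu(B(\omega,r))\lesssim r^s$ for all balls. Its \emph{$t$-energy} is $I_t(\mu):=\iint d(\omega,\zeta)^{-t}\dd\mu(\omega)\dd\mu(\zeta)$. We need three standard facts.
\begin{itemize}
\item \emph{Frostman's lemma} \cite[Theorem 8.8]{M95}. A Borel set in $\R^N$ of positive $\cH^t$-measure contains the support of a nonzero, compactly supported $t$-Frostman measure.
\item \emph{The energy method} \cite[Theorem 4.27]{MP}. If $I_t(\mu)<\infty$, then every Borel set of positive $\mu$-measure has dimension at least $t$.
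\item \emph{The $5r$-covering lemma} \cite[Theorem 1.2]{He}. A family of balls of bounded radii has a disjoint subfamily whose fivefold enlargements cover its union.
\end{itemize}

\subsection{Pushforwards and slices of measures}
Let $\mu$ be a finite Borel measure on a compact metric space $\Omega$, let $P\colon\Omega\to\R^m$ be continuous, and put $P_\sharp\mu:=\mu\circ P^{-1}$. The disintegration theorem \cite[Theorem 5.3.1]{AGS} provides a Borel family of probability measures $\mu_x$ on $\Omega$, the \emph{conditional measures}, such that $\mu_x(P^{-1}(x))=1$ for $P_\sharp\mu$-a.e.\ $x$ and
\begin{equation}\label{eq:disint}
\mu\big(B\cap P^{-1}(X)\big)=\int_X\mu_x(B)\dd P_\sharp\mu(x)
\end{equation}
for all Borel sets $B\subseteq\Omega$ and $X\subseteq\R^m$. We also recall that a finite measure on $\R^m$ whose Fourier transform is in $L^2$ has a density in $L^2$.

\subsection{Generalized projections}
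Let $(\Omega,d)$ be a compact metric space and $U\subseteq\R^N$ a nonempty open set. Let $\Pi_\lambda(\omega)\in\R^m$ be continuous in $(\omega,\lambda)\in\Omega\times U$ and $C^\infty$ in $\lambda$. Given distinct $\omega,\zeta\in\Omega$, we abbreviate
\[
d:=d(\omega,\zeta),\qquad \Delta_\lambda:=\Pi_\lambda(\omega)-\Pi_\lambda(\zeta),\qquad \Phi_\lambda:=\Delta_\lambda/d,
\]
and we write $D$ for the derivative in $\lambda$. The following definitions are those of \cite{B}.

\begin{defn}\label{defn}
The maps $\Pi_\lambda$ are \emph{generalized projections} if, on each compact $K\subset U$,
\begin{equation}\label{eq:bdd}
|\partial_\lambda^\alpha\Pi_\lambda(\omega)|\lesssim1\qquad\text{for every multi-index }\alpha.
\end{equation}
They are \emph{transversal of degree $\beta$} if for each such $K$ there is $\delta>0$ such that, on $K$,
\begin{equation}\label{eq:trans}
|\Phi_\lambda|\le\delta d^\beta\quad\Longrightarrow\quad\det\big[D\Phi_\lambda(D\Phi_\lambda)^{\mathrm t}\big]\ge\delta^2d^{2\beta}.
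\end{equation}
They are \emph{strongly regular of degree $\beta$} if, on each such $K$,
\begin{equation}\label{eq:reg}
|\partial_\lambda^\alpha\Phi_\lambda|\lesssim d^{-\beta|\alpha|}\qquad\text{for every multi-index }\alpha.
\end{equation}
\end{defn}

Our proof uses \eqref{eq:reg} only for $\alpha=0$, where it says that the maps $\Pi_\lambda$, $\lambda\in K$, are uniformly Lipschitz.

\subsection{Notation and conventions}
In \S\ref{s:lemmas} and \S\ref{s:proof} the family and the number $s$ are as in Theorem \ref{thm:main}. Multiplying the metric by a constant, we assume that $\diam\Omega\le1$. We also assume that $s_\beta>m$, since otherwise the theorem holds with $E=U$.

\section{Four lemmas}\label{s:lemmas}

\subsection{Technical lemmas}
The first lemma will be used twice.

\begin{lem}\label{lem:taylor}
If $h$ is smooth on $B(\lambda,\ell)\subset\R^N$ and $|\alpha|<L$, then
\[
\ell^{|\alpha|}|\partial^\alpha h(\lambda)|\lesssim\ell^{-N}\int_{B(\lambda,\ell)}|h|+\ell^L\sup_{B(\lambda,\ell)}|\nabla^Lh|,
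\]
with a constant depending only on $N$ and $L$.
\end{lem}

\begin{proof}
By scaling, take $\lambda=0$ and $\ell=1$. Let $P$ be the Taylor polynomial of $h$ at $0$ of degree $L-1$. All norms on the polynomials of degree less than $L$ are equivalent, so $|\partial^\alpha h(0)|=|\partial^\alpha P(0)|\lesssim\int_{B(0,1)}|P|$. By Taylor's theorem, $|P|\lesssim|h|+\sup|\nabla^Lh|$ on $B(0,1)$.
\end{proof}

\begin{lem}\label{lem:reg}
For every $\eps>0$ and every $\alpha$, we have $|\partial_\lambda^\alpha\Phi_\lambda|\lesssim d^{-\eps}$ on each compact $K\subset U$.
\end{lem}

\begin{proof}
This is Landau--Kolmogorov interpolation. Choose $\ell_0>0$ so that the closed $\ell_0$-neighborhood of $K$ lies in $U$. There $|\Delta_\lambda|\lesssim d$ by \eqref{eq:reg} and $|\nabla^L\Delta_\lambda|\lesssim1$ by \eqref{eq:bdd}. Lemma \ref{lem:taylor} with $\ell=\ell_0d^{1/L}$ gives $|\partial_\lambda^\alpha\Delta_\lambda|\lesssim d^{1-|\alpha|/L}$ on $K$. Take $L$ large.
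\end{proof}

\begin{lem}\label{lem:phase}
Let $\rho\in C_c^\infty(U)$, $\eta\in C_c^\infty(\R^m\setminus\{0\})$, $b>\beta$ and $L\in\N$. For all $R>0$ and $\omega\ne\zeta$,
\[
\Big|\iint e^{iR\xi\cdot\Delta_\lambda}\rho(\lambda)\eta(\xi)\dd\xi\dd\lambda\Big|\lesssim\min\big\{1,(Rd^{1+2b})^{-L}\big\}.
\]
\end{lem}

\begin{proof}
The bound $1$ is trivial. Put $\eps:=(b-\beta)/m$ and $\varphi(\lambda,\xi):=\xi\cdot\Phi_\lambda$, and work on $\spt\rho\times\spt\eta$. By Lemma \ref{lem:reg}, every derivative of $\varphi$ is $O(d^{-\eps})$. We claim that the full gradient $\nabla\varphi=((D\Phi_\lambda)^{\mathrm t}\xi,\Phi_\lambda)$ satisfies
\[
|\nabla\varphi|\gtrsim d^{\beta+(m-1)\eps}=d^{b-\eps}.
\]
This is clear if $|\Phi_\lambda|>\delta d^\beta$. Otherwise the $m$ eigenvalues of $D\Phi_\lambda(D\Phi_\lambda)^{\mathrm t}$ are $O(d^{-2\eps})$ and, by \eqref{eq:trans}, have product $\gtrsim d^{2\beta}$. The least of them is then $\gtrsim d^{2\beta+2(m-1)\eps}$, and the claim follows because $|\xi|\sim1$.

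Let $v:=\nabla\varphi/|\nabla\varphi|^2$. The derivatives of order $p$ of $y\mapsto y/|y|^2$ are $O(|y|^{-p-1})$, so the chain rule gives
\[
|\partial^\gamma v|\lesssim\sum_{p=0}^{|\gamma|}d^{-(b-\eps)(p+1)}d^{-\eps p}\lesssim d^{-b(|\gamma|+1)}.
\]
With $\tau:=Rd$, the exponential in the lemma is $e^{i\tau\varphi}=(i\tau)^{-1}v\cdot\nabla e^{i\tau\varphi}$. Integrating by parts $L$ times bounds the integral by $\tau^{-L}\|T^L(\rho\eta)\|_{L^1}$, where $Tu:=\operatorname{div}(uv)$. Each term of $T^L(\rho\eta)$ is a derivative of $\rho\eta$ times $L$ components of $v$, which carry at most $L$ derivatives in total. Hence $\|T^L(\rho\eta)\|_{L^1}\lesssim d^{-2bL}$.
\end{proof}

\subsection{The main lemma}
Fix any $\lambda_0\in U$ and let $\Psi:=(\Pi_{\lambda_0},D\Pi_{\lambda_0})\colon\Omega\to\R^{m+mN}$. By \eqref{eq:trans}, either $|\Phi_{\lambda_0}|\gtrsim d^\beta$ or $|D\Phi_{\lambda_0}|\gtrsim d^{\beta/m}\ge d^\beta$. With Lemma \ref{lem:reg} this gives, for every $\eps>0$,
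\begin{equation}\label{eq:holder}
d^{1+\beta}\lesssim|\Psi(\omega)-\Psi(\zeta)|\lesssim d^{1-\eps}.
\end{equation}
For each integer $k\ge0$, tile $\R^{m+mN}$ by a grid of half-open cubes of side $2^{-(1+\beta)k}$. Their nonempty preimages under $\Psi$ form a finite Borel partition $\cD_k$ of $\Omega$ into cells of diameter $O(2^{-k})$. Given a finite measure $\mu$ on $\Omega$, put
\[
F_Q(\lambda,\xi):=\int_Qe^{i\xi\cdot\Pi_\lambda(\omega)}\dd\mu(\omega),\qquad
S_q(\lambda):=\sum_{k\ge0}2^{kq}\sum_{Q\in\cD_k}\int_{\R^m}|F_Q(\lambda,\xi)|^2\dd\xi.
\]

\begin{lem}\label{lem:main}
If $\mu$ is $s$-Frostman and $0<q<s_\beta-m$, then $S_q(\lambda)<\infty$ for $\cH^{N-q}$-almost every $\lambda\in U$.
\end{lem}

\begin{proof}
By Fatou's lemma $S_q$ is lower semicontinuous, so $\{S_q=\infty\}$ is a Borel set. By Frostman's lemma it suffices to show that $\int S_q\dd\nu<\infty$ for every $(N-q)$-Frostman measure $\nu$ with compact support in $U$.

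Choose a nonnegative $\rho\in C_c^\infty(U)$ that equals $1$ on some $\ell_0$-neighborhood of $\spt\nu$, and a nonnegative $\eta\in C_c^\infty(\R^m\setminus\{0\})$ that equals $1$ on $\{1\le|\xi|\le2\}$. Fix $\eps\in(0,1)$ with
\begin{equation}\label{eq:eps}
(1+2\eps)q+2\eps\le s_\beta-m.
\end{equation}
Write $r=2^{-k}$. Since $|F_Q|\le\mu(Q)\lesssim r^s$, the low frequencies satisfy
\begin{equation}\label{eq:low}
\sum_{Q\in\cD_k}\int_{|\xi|\le1/r}|F_Q(\lambda,\xi)|^2\dd\xi\lesssim r^{-m}\sum_{Q\in\cD_k}\mu(Q)^2\lesssim r^{s-m}.
\end{equation}
For the other frequencies, let $R=2^j$ with $j\ge k$, so that $Rr\ge1$, and consider the nonnegative function
\begin{align*}
h(\lambda)&:=\sum_{Q\in\cD_k}\int\eta(\xi/R)\,|F_Q(\lambda,\xi)|^2\dd\xi\\
&\phantom{:}=R^m\sum_{Q\in\cD_k}\iint_{Q\times Q}\int e^{iR\xi\cdot\Delta_\lambda}\eta(\xi)\dd\xi\dd\mu(\omega)\dd\mu(\zeta).
\end{align*}

\textsc{Step 1.} We bound the integral of $h$. Define $b>\beta$ by $s/(1+2b)=s_\beta-\eps$, and put $u:=R^{-1/(1+2b)}$. Apply Lemma \ref{lem:phase} with some $L>s$, and split the pairs $(\omega,\zeta)$ according to the dyadic size of $d/u$. The Frostman condition gives
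\begin{equation}\label{eq:L1}
\int\rho h\dd\lambda\lesssim R^m\sum_{n\ge0}2^{-nL}(2^nu)^s\lesssim R^mu^s=R^{m-s_\beta+\eps}.
\end{equation}

\textsc{Step 2.} We bound the derivatives of $h$. If $\omega,\zeta\in Q$, then $d\lesssim r$. By Lemma \ref{lem:reg}, every $\lambda$-derivative of $R\xi\cdot\Delta_\lambda$ is then $O(Rr^{1-\eps})$ on $\spt\rho\times\spt\eta$. Since $1\le Rr^{1-\eps}\le R^{1+\eps}r$, differentiation under the integral gives, for every $L$,
\begin{equation}\label{eq:CL}
|\nabla^Lh|\lesssim R^m(R^{1+\eps}r)^L\qquad\text{on }\spt\rho.
\end{equation}

\textsc{Step 3.} Apply Lemma \ref{lem:taylor} to $h$ with $\alpha=0$ and $\ell:=\ell_0/(R^{1+2\eps}r)\le\ell_0$, and integrate against $\nu$. By Fubini's theorem and the positivity of $h$,
\[
\int h\dd\nu\lesssim\ell^{-N}\int\rho(\lambda)h(\lambda)\,\nu(B(\lambda,\ell))\dd\lambda+\ell^L\sup_{\spt\rho}|\nabla^Lh|.
\]
Take $L$ so large that $\eps L\ge m+q+\eps$. The bound $\nu(B(\lambda,\ell))\lesssim\ell^{N-q}$, together with \eqref{eq:L1}, \eqref{eq:CL}, \eqref{eq:eps} and $1/R\le r$, yields
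\[
\int h\dd\nu\lesssim(R^{1+2\eps}r)^qR^{m-s_\beta+\eps}+R^{m-\eps L}\lesssim r^qR^{-\eps}.
\]
Summing over $j$ and $k$ and adding \eqref{eq:low}, we conclude that
\[
\int S_q\dd\nu\lesssim\sum_{k\ge0}\Big(2^{-k(s-m-q)}+\sum_{j\ge k}2^{-j\eps}\Big)<\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{The version for measures}

\begin{thm}\label{thm:measure}
Let $\mu$ be a nonzero $s$-Frostman measure on $\Omega$. There is a set $E\subseteq U$ with $\dim E\le N+m-s_\beta$ such that the following holds for every $\lambda\in U\setminus E$. The measure $\Pi_{\lambda\sharp}\mu$ is absolutely continuous, and for $\Pi_{\lambda\sharp}\mu$-a.e.\ $x$ the conditional measure $\mu_x$ on $\Pi_\lambda^{-1}(x)$ satisfies $I_t(\mu_x)<\infty$ for all $0<t<(s_\beta-m)/(1+\beta)$.
\end{thm}

\begin{proof}
Let $E$ be the union of the sets $\{S_q=\infty\}$ over all rational $q\in(0,s_\beta-m)$. These sets increase with $q$. By Lemma \ref{lem:main}, each of them therefore has dimension at most $N+m-s_\beta$, and so does $E$.

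Fix $\lambda\in U\setminus E$. The function $F_Q(\lambda,\cdot)$ is the Fourier transform of $\Pi_{\lambda\sharp}(\mu|_Q)$, and it lies in $L^2$. Summing over $Q\in\cD_0$ shows that $\Pi_{\lambda\sharp}\mu$ has a density $f$. By \eqref{eq:disint}, the density of $\Pi_{\lambda\sharp}(\mu|_Q)$ is $f(x)\mu_x(Q)$ for every cell $Q$. Plancherel's theorem now gives
\[
S_q(\lambda)=(2\pi)^m\int f(x)^2J_q(x)\dd x,\qquad J_q(x):=\sum_{k\ge0}2^{kq}\sum_{Q\in\cD_k}\mu_x(Q)^2.
\]
Thus, for $\Pi_{\lambda\sharp}\mu$-a.e.\ $x$, we have $J_q(x)<\infty$ for all rational $q\in(0,s_\beta-m)$.

It remains to check that $I_t(\mu_x)\lesssim J_q(x)$ when $0<t<q/(1+\beta)$. With $C:=\diam\Psi(\Omega)$, the upper bound in \eqref{eq:holder} gives
\[
d(\omega,\zeta)^{-t}\lesssim|\Psi(\omega)-\Psi(\zeta)|^{-q/(1+\beta)}\lesssim\sum_{k\ge0}2^{kq}\,\mathbf 1_{\{|\Psi(\omega)-\Psi(\zeta)|\le C2^{-(1+\beta)k}\}}.
\]
For $\omega$ in a cell $Q\in\cD_k$, the $k$th term vanishes unless $\zeta$ lies in one of the $O(1)$ cells $Q'$ whose cubes are within $C2^{-(1+\beta)k}$ of the cube of $Q$. Integrate against $\mu_x\times\mu_x$ and use $2\mu_x(Q)\mu_x(Q')\le\mu_x(Q)^2+\mu_x(Q')^2$.
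\end{proof}

\subsection{The full version}\label{ss:full}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first construct one $s$-Frostman measure with the same null sets as $\theta:=\cH^s|_A$. The function
\[
M(\omega):=\sup_{r>0}r^{-s}\theta(B(\omega,r))
\]
is lower semicontinuous and is at least $2^{-s}\theta(\Omega)$. For any $T>0$, the $5r$-covering lemma covers $\{M=\infty\}$ by balls $B(\omega_i,5r_i)$ with $T\sum r_i^s\le\sum\theta(B(\omega_i,r_i))\le\theta(\Omega)$. Letting $T\to\infty$ gives $\cH^s(\{M=\infty\})=0$. So $\mu:=M^{-1}\theta$ is a finite measure with the same null sets as $\theta$. On $B(\omega,r)$ we have $M\ge(2r)^{-s}\theta(B(\omega,r))$, whence $\mu(B(\omega,r))\le(2r)^s$.

Let $E$ be the set that Theorem \ref{thm:measure} gives for $\mu$. If $\lambda\notin E$ and $B\subseteq A$ is Borel with $\cH^s(B)>0$, then $\mu(B)>0$. By \eqref{eq:disint}, the set of $x$ for which $\mu_x(B\cap\Pi_\lambda^{-1}(x))>0$ and $\mu_x$ has the stated finite energies has positive $\Pi_{\lambda\sharp}\mu$-measure. By absolute continuity it has positive Lebesgue measure. For each such $x$, the energy method gives \eqref{eq:slice}.
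\end{proof}

\section{Applications and examples}\label{s:app}

This section concerns the maps $\Pi_\lambda(x,y):=x+\lambda y$ on $\R^m\times\R^l$, where $\lambda$ ranges over a bounded open set $U$ of $m\times l$ matrices.

\begin{lem}\label{lem:linear}
Let $d$ be a metric on a compact set $\Omega\subset\R^m\times\R^l$ such that $d^{1+\beta/m}\lesssim|\omega-\zeta|\lesssim d$. Then the maps $\Pi_\lambda$ are generalized projections on $(\Omega,d)$, transversal and strongly regular of degree $\beta$.
\end{lem}

\begin{proof}
Write $\omega-\zeta=(v,w)$, so that $\Phi_\lambda=(v+\lambda w)/d$. Conditions \eqref{eq:bdd} and \eqref{eq:reg} are immediate. If $|\Phi_\lambda|\le\delta d^\beta$, then $|v+\lambda w|\lesssim\delta|(v,w)|$. For small $\delta$ this forces $|w|\gtrsim|(v,w)|\gtrsim d^{1+\beta/m}$. The determinant in \eqref{eq:trans} is then $(|w|/d)^{2m}\gtrsim d^{2\beta}$.
\end{proof}

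\subsection{Orthogonal projections}

\begin{proof}[Proof of Theorem \ref{thm:ortho}]
Take $l=n-m$. The Grassmannian is covered by countably many charts $U$ in which, after a permutation of coordinates, $V^\perp=\ker\Pi_\lambda$. The maps $\pi_V$ and $\Pi_\lambda$ then differ by a linear isomorphism from $\R^m$ to $V$. In each chart, apply Lemma \ref{lem:linear} and Theorem \ref{thm:main}, with $\beta=0$ and $N=m(n-m)$, to the intersections of $A$ with the closed balls of large integer radius about $0$. Outside the union of the exceptional sets we obtain the lower bound $s-m$. The upper bound holds because $\cH^{s-m}(A\cap\pi_V^{-1}(x))<\infty$ for every $V$ and almost every $x$ \cite[Theorem 7.7]{M95}.
\end{proof}

\subsection{The loss in positive degree}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
(a) Take $l=1$. If $N>m$, add $N-m$ parameters on which the maps do not depend. Put $\gamma:=1+\beta/m$, and let $C\subset[0,1]$ be a self-similar Cantor set of dimension $s/\gamma-m\in(0,1)$. Give $\Omega:=[0,1]^m\times C$ the metric $d:=|\omega-\zeta|^{1/\gamma}$, which multiplies all dimensions by $\gamma$. Lemma \ref{lem:linear} applies. Also $0<\cH^s(\Omega)<\infty$, because $\Omega$ is Ahlfors regular of dimension $s/\gamma$ in the Euclidean metric. The fiber over $z$ is contained in $\{(z-\lambda y,y):y\in C\}$, a Lipschitz image of $C$. Its dimension in the metric $d$ is thus at most $\gamma(s/\gamma-m)=s-m-\beta$.

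(b) Take $l=N$ and let $U$ be the unit ball. Put $\kappa:=2^{-(1+\beta)}$ and $\tau:=s\beta/(s-p)$, with $\beta$ so small that $(1+\beta)s<N+1$ and $\tau<s-1$. Let
\[
\Omega:=\Big\{\sum_{n\ge1}\kappa^n\omega_n:\omega_n\in G_n\Big\},\qquad r_n:=(\#G_1\cdots\#G_n)^{-1/s},
\]
where each digit set $G_n$ is either \emph{full}, equal to $\{0,1\}^{N+1}$, or \emph{thin}, equal to $\{0\}\times\{0,1\}^p\times\{0\}^{N-p}$. A full step multiplies $r_n$ by $2^{-(N+1)/s}<\kappa$, and a thin step multiplies it by $2^{-p/s}>1/2$. Take full steps until $r_n<\kappa^n$, then thin steps until $r_n>2^{-n}$, and repeat. Then $\kappa^n\lesssim r_n\lesssim2^{-n}$.

Define an ultrametric by $d(\omega,\zeta):=r_n$ when $\omega$ and $\zeta$ share exactly $n$ initial digits. In that case $|\omega-\zeta|\sim\kappa^n$, since $\kappa<1/2$, so Lemma \ref{lem:linear} applies. There are $r_n^{-s}$ cylinders of generation $n$, each of diameter at most $r_n$, and the uniform measure gives mass at most $r^s$ to any set of diameter $r$. Hence $0<\cH^s(\Omega)<\infty$.

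Suppose that the steps $n+1,\dots,n'$ form a maximal thin run. Then $r_n\sim\kappa^n$ and $r_{n'}\sim2^{-n'}$, so
\[
(1+\beta)n+(n'-n)p/s=n'+O(1),\qquad\text{that is,}\qquad n'=(1+\tau)n+O(1).
\]
If $\lambda_1=\dots=\lambda_p=0$, then thin digits contribute nothing to $\Pi_\lambda$. Each cylinder of generation $n$ therefore has an image of diameter $O(\kappa^{n'})=O(r_n^{1+\tau})$. The number $Z_n(x)$ of these cylinders that meet $\Pi_\lambda^{-1}(x)$ thus satisfies $\int Z_n(x)\,r_n^{s-1-\tau}\dd x\lesssim1$. By Fatou's lemma along these values of $n$, almost every fiber has finite $\cH^{s-1-\tau}$-measure.
\end{proof}

\end{document}
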